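\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\Large Balanced Tverberg partitions\\
from the topological Tverberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a one-page proof of the theorem of Joji\'c, Vre\'cica, and
\v Zivaljevi\'c on balanced Tverberg partitions
(Theorem~\ref{thm:main}), with its optimal bounds and for all prime
powers. The only result we quote is the topological Tverberg theorem.
We apply it with one additional coordinate, which depends on a
parameter, and let the parameter tend to infinity. No configuration
space or equivariant map has to be constructed. The same method proves
the extension to collectively unavoidable complexes due to Joji\'c,
Panina, and \v Zivaljevi\'c (Theorem~\ref{thm:collective}).
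\end{abstract}

\section{Introduction}

The topological Tverberg theorem \cite{BSS, Oz} finds, for a continuous
map of a large simplex to $\mathbb{R}^d$, several disjoint faces whose
images have a common point. Theorems of van Kampen-Flores type
\cite{Sar, Vol} in addition bound the dimensions of these faces.

\medskip
Blagojevi\'c, Frick, and Ziegler showed that the optimal common bound
on the dimensions follows from the topological Tverberg theorem by
their `constraint method'. The `balanced' case, where the bounds for
different faces may differ by one, was left as a conjecture
\cite[Conjecture~6.6]{BFZ}. Joji\'c, Vre\'cica, and \v Zivaljevi\'c
proved it in the following stronger form.

\begin{theo}\label{thm:main} {\rm (\cite[Theorem~1.2]{JVZ2})}
Suppose that $r\geq 2$ is a prime power and that the integers
$d\geq 1$, $k\geq 0$, $0\leq s<r$, and $N$ satisfy
\[
N\geq (r-1)(d+2), \qquad rk+s\geq (r-1)d .
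\]
If $f:\Delta_N\rightarrow\mathbb{R}^d$ is continuous, then $\Delta_N$
has pairwise disjoint faces $\sigma_1,\dots,\sigma_r$ such that
$f(\sigma_1)\cap\dots\cap f(\sigma_r)\neq\emptyset$, the first $s$ of
them have dimension at most $k+1$, and the other $r-s$ have dimension
at most $k$.
\end{theo}

In this paper we show that Theorem~\ref{thm:main} is also a corollary
of the topological Tverberg theorem. The proof consists of a limit
argument (Lemma~\ref{lem:rank} in Section~\ref{sec:rank}) and a count of
vertices (Section~\ref{sec:proof}).

\subsection{Special cases and an extension of Theorem~\ref{thm:main}}

The theorem is related to other results of this type as follows.

\begin{enumerate}
\item[(1)] For $s=0$ it is the generalized van Kampen-Flores theorem
for pairwise disjoint faces \cite{Sar, Vol, BFZ}.
\item[(2)] It implies that for a prime power $r$ every balanced
admissible $r$-tuple of dimensions is Tverberg prescribable
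\cite[Theorem~7.2]{JVZ2}. For the unbalanced case see \cite{BFS}.
\item[(3)] It is contained in a theorem of Joji\'c, Panina, and
\v Zivaljevi\'c \cite{JPZ}, where skeleta are replaced by more general
complexes. We deduce that theorem from Lemma~\ref{lem:rank} in
Section~\ref{sec:collective}.
\end{enumerate}

\subsection{Earlier proofs and the present method}

Following \cite[Section~1.2]{JVZ2}, one can divide the known proofs
into `direct' and `indirect' ones.

\begin{enumerate}
\item[(1)] The direct proofs show that the configuration space of
balanced $r$-tuples of faces is highly connected, and then apply
Volovikov's Borsuk-Ulam type theorem. In \cite{JVZ2} the connectivity
comes from a shelling, which builds on the one in \cite{JVZ1}. In
\cite{JPZ} it comes from a discrete Morse function.

\item[(2)] An indirect proof was proposed by Frick
\cite[Section~2]{Fr}, following ideas of Sarkaria. It appears, with a
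gap repaired, in the paper of Blagojevi\'c, Frick, and Sadovek
\cite[Section~8]{BFS}. This is the simplest earlier proof known to us
and the closest to ours. Frick's plan is to define, on the barycentric
subdivision of the deleted join of $\Delta_N$, an equivariant map which
vanishes exactly on the configuration space. Its zero set is determined
by an analysis of chains of faces. This map is combined with the usual
test map, and \"Ozaydin's theorem on the non-existence of equivariant
maps finishes the proof.
\end{enumerate}

Both approaches rest on an equivariant theorem from which the
topological Tverberg theorem is itself derived. We need only the
statement of the latter, and we work on the simplex throughout. Such a
reduction was not apparent in \cite[Sections~1.2 and~6]{JVZ2}.

\medskip
Two of our ingredients are borrowed. Adding a coordinate to $f$ in
order to constrain the faces is the method of Gromov \cite{Gr} and of
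Blagojevi\'c, Frick, and Ziegler \cite{BFZ}. Singling out a face of
least dimension, with ties broken by a fixed order, is the rule used in
\cite{Fr}. The step which we believe to be new is to encode the order
in a family of constraint functions and to pass to a limit. The faces
supplied by the topological Tverberg theorem need not be balanced, but
in the limit they lose their superfluous vertices.

\section{Constraint method with ranked faces}\label{sec:rank}

We write the points of $\Delta_N$ in barycentric coordinates,
$x=(x_0,\dots,x_N)$. A face $\sigma$ is always non-empty and is
identified with its vertex set, so $|\sigma|=\dim\sigma+1$. The {\em
support} ${\rm supp}(x)=\{v \mid x_v>0\}$ is the smallest face
containing $x$.

\begin{theo}\label{thm:TT}
{\rm (Topological Tverberg theorem \cite{BSS, Oz}; see
\cite[Theorem~3.1]{BFZ})}
Let $r\geq 2$ be a prime power, $D\geq 1$, and $N\geq (r-1)(D+1)$.
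Every continuous map $\Delta_N\rightarrow\mathbb{R}^D$ takes the same
value at some $r$ points with pairwise disjoint supports.
\end{theo}

A {\em rank function} assigns an integer $\rho(\sigma)$ to each face
$\sigma$ of $\Delta_N$ in such a way that $\sigma\subseteq\tau$ implies
$\rho(\sigma)\leq\rho(\tau)$.

\begin{lemma}\label{lem:rank}
Let $r\geq 2$ be a prime power, $d\geq 1$, and $N\geq (r-1)(d+2)$. Let
$f:\Delta_N\rightarrow\mathbb{R}^d$ be continuous and let $\rho$ be a
rank function. Then there are pairwise disjoint faces
$\tau_1,\dots,\tau_r$ and faces $\sigma_i\subseteq\tau_i$ such that
$f(\sigma_1)\cap\dots\cap f(\sigma_r)\neq\emptyset$ and
\begin{equation}\label{eqn:rank}
\rho(\sigma_i)\leq\rho(\tau_j) \qquad \mbox{for all } i \mbox{ and } j.
\end{equation}
\end{lemma}

\noindent
{\bf Proof:} For a face $\sigma$ put $m_\sigma(x)=\prod_{v\in\sigma}x_v$.
For $t=1,2,\dots$ consider the continuous function
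\[
g_t(x)=\max_{\sigma}\; t^{\rho(\sigma)}\, m_\sigma(x),
\]
where the maximum is over all faces. We have $m_\sigma(x)\leq 1$, and
$m_\sigma(x)=0$ unless $\sigma\subseteq{\rm supp}(x)$. Hence
$g_t(x)\leq t^{\rho({\rm supp}(x))}$.

By Theorem~\ref{thm:TT}, the map
$(f,g_t):\Delta_N\rightarrow\mathbb{R}^{d+1}$ takes the same value at
points $p_1(t),\dots,p_r(t)$ with pairwise disjoint supports. Pass to a
subsequence $t\rightarrow\infty$ along which, for each $i$, the support
of $p_i(t)$ is a fixed face $\tau_i$ and $p_i(t)$ converges to a point
$q_i$. Put $\sigma_i={\rm supp}(q_i)$. Then $\sigma_i\subseteq\tau_i$,
and $f(q_1)=\dots=f(q_r)$ by continuity. For all $i$ and $j$,
\[
t^{\rho(\sigma_i)}\, m_{\sigma_i}(p_i(t))
\;\leq\; g_t(p_i(t)) \;=\; g_t(p_j(t)) \;\leq\; t^{\rho(\tau_j)}.
\]
Since $m_{\sigma_i}(p_i(t))$ tends to $m_{\sigma_i}(q_i)>0$, this forces
$\rho(\sigma_i)\leq\rho(\tau_j)$. \hfill $\square$

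\begin{rem}{\rm
Suppose that a subcomplex $K$ contains one of any $r$ pairwise disjoint
faces, and let $\rho$ be $0$ on $K$ and $1$ elsewhere. Then
(\ref{eqn:rank}) places all $\sigma_i$ in $K$. This is the usual form of
the constraint method \cite[Section~4]{BFZ}. Below we go to the other
extreme and give all faces different ranks.}
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

After restricting $f$ to a face, we may assume that $N=(r-1)(d+2)$. The
hypothesis $rk+s\geq (r-1)d$ then bounds the number of vertices,
\begin{equation}\label{eqn:count}
N+1=(r-1)d+2r-1<r(k+2)+s .
\end{equation}

List the faces of $\Delta_N$ in order of non-decreasing dimension, and
let $\rho(\sigma)$ be the position of $\sigma$ in the list. This is a
rank function. Take faces $\sigma_i\subseteq\tau_i$ as in
Lemma~\ref{lem:rank}, numbered so that
$\rho(\tau_1)<\dots<\rho(\tau_r)$. The faces $\sigma_i$ are pairwise
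disjoint and their images meet, so only their dimensions have to be
checked. By (\ref{eqn:rank}) we have $\rho(\sigma_i)\leq\rho(\tau_1)$
for every $i$, which gives
\begin{align}
|\sigma_i| &\leq |\tau_1| \quad \mbox{for all } i, \label{eqn:small}\\
\sigma_i &\subsetneq \tau_i \quad\;\; \mbox{for all } i\geq 2.
\label{eqn:proper}
\end{align}

If $|\tau_1|\leq k+1$, then all $\sigma_i$ have dimension at most $k$
by (\ref{eqn:small}), and we are done.

Otherwise $k+2\leq|\tau_1|\leq\dots\leq|\tau_r|$. The faces $\tau_i$ are
disjoint, so by (\ref{eqn:count}) fewer than $s$ of them have more than
$k+2$ vertices. Thus $s\geq 1$ and
\[
|\tau_1|=\dots=|\tau_{r-s+1}|=k+2 .
\]
By (\ref{eqn:small}) all $\sigma_i$ have dimension at most $k+1$. By
(\ref{eqn:proper}) the $r-s$ faces $\sigma_2,\dots,\sigma_{r-s+1}$ have
dimension at most $k$. Renumbering the faces so that these come last
completes the proof. \hfill $\square$

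\begin{rem}{\rm
The assumption that $r$ is a prime power enters only through
Theorem~\ref{thm:TT}. For any $r\geq 2$ and $d\geq 1$, if the conclusion
of Theorem~\ref{thm:TT} holds for all continuous maps
$\Delta_{(r-1)(d+2)}\rightarrow\mathbb{R}^{d+1}$, then
Theorem~\ref{thm:main} holds for these $r$ and $d$.}
\end{rem}

\section{Collectively unavoidable complexes}\label{sec:collective}

This section is not needed for Theorem~\ref{thm:main}. It shows that a
different listing of the faces yields the more general theorem of
\cite{JPZ}. Subcomplexes $K_1,\dots,K_r$ of $\Delta_N$ are {\em
collectively $r$-unavoidable} if for every sequence $A_1,\dots,A_r$ of
pairwise disjoint faces there is an $i$ with $A_i\in K_i$.

\begin{theo}\label{thm:collective} {\rm (\cite[Theorem~3.2]{JPZ})}
Let $r\geq 2$ be a prime power, $d\geq 1$, and $N\geq (r-1)(d+2)$. Let
$K_1,\dots,K_r$ be collectively $r$-unavoidable subcomplexes of
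$\Delta_N$. Assume that, for some $n\geq 1$, each of them contains all
faces with fewer than $n$ vertices and no face with more than $n$
vertices. Then every continuous map $f:\Delta_N\rightarrow\mathbb{R}^d$
admits pairwise disjoint faces $\sigma_i\in K_i$, $i=1,\dots,r$, with
$f(\sigma_1)\cap\dots\cap f(\sigma_r)\neq\emptyset$.
\end{theo}

\noindent
{\bf Proof:} Let $c(\sigma)$ be the number of indices $i$ with
$\sigma\in K_i$. List the faces in order of non-increasing $c$, and
those with equal $c$ in order of non-decreasing dimension. The position
in this list is a rank function $\rho$. Take $\sigma_j\subseteq\tau_j$
from Lemma~\ref{lem:rank}, numbered so that
$\rho(\tau_1)<\dots<\rho(\tau_r)$, and put $a=c(\tau_1)$. Then
$c(\sigma_j)\geq a\geq c(\tau_j)$ for all $j$, and (\ref{eqn:proper})
holds as before. If $a=r$, every $\sigma_j$ lies in every $K_i$ and we
are done.

Assume that $a<r$, so each $\tau_j$ has at least $n$ vertices. Let $b$
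be the number of those with exactly $n$ vertices. Each of these is
missing from at least $r-a$ of the complexes, and the other $\tau_j$ are
missing from all of them. If $b\leq r-a$, we can choose distinct indices
$\pi(j)$ with $\tau_j\notin K_{\pi(j)}$, first greedily for these $b$
faces and then arbitrarily for the others. This contradicts collective
unavoidability, so $b\geq r-a+1$.

By (\ref{eqn:proper}), at least $b-1\geq r-a$ of the faces $\sigma_j$
have fewer than $n$ vertices and therefore lie in all the complexes.
There are at most $a$ other faces $\sigma_j$, and each lies in at least
$a$ of the complexes. Treating these first, we can greedily choose
distinct indices $\pi(j)$ with $\sigma_j\in K_{\pi(j)}$ for all $j$. It
remains to renumber the faces according to $\pi$. \hfill $\square$

\end{document}
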